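\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corol}[theorem]{Corollary}
{\theoremstyle{remark} \newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}

\newcommand{\Abb}{{\mathbb{A}}}
\newcommand{\Cbb}{{\mathbb{C}}}
\newcommand{\Gm}{{\mathbb{G}_m}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Rbb}{{\mathbb{R}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\kk}{{\mathbf{k}}}
\newcommand{\cE}{{\mathscr E}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cO}{{\mathscr O}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cR}{{\mathscr R}}
\newcommand{\cW}{{\mathscr W}}
\newcommand{\Til}[1]{{\widetilde{#1}}}
\newcommand{\qede}{\hfill$\lrcorner$}
\DeclareMathOperator{\codim}{codim}
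\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\Res}{Res}

\title{Segre classes of invariant schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi's formula computes the Segre class of a monomial scheme as an integral
over a Newton region. We extend it from monomial ideals to ideals invariant
under any connected linear algebraic group, with Chern roots of a vector bundle
in place of the divisors. We give a dimension condition which is sufficient for
the formula, and also necessary on projective varieties. Over $\Cbb$, the
formula lifts to the Chow group of the subscheme for all invariant ideals
exactly when the group has finitely many orbits. As applications we obtain a
closed formula for the Segre classes of degeneracy loci of every rank, and a
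Newton-Okounkov integral for the numerical Segre class of any subscheme of any
complex projective variety.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}

\subsection{}
The contribution of a base scheme $S$ to an intersection problem on a variety
$V$ is controlled by the Segre class $s(S,V)$ (\cite[Chapters~4 and~6]{Ful}).
There are few families of singular or nonreduced schemes for which this class is
known explicitly. One is the family of schemes cut out by monomials in divisors
$X_1,\dots,X_n$ with normal crossings. For these, Aluffi conjectured the formula
\begin{equation}\label{eq:main}
\iota_* s(S,V)=\int_N \frac{n!\, X_1\cdots X_n\, da_1\cdots da_n}
{(1+a_1 X_1+\cdots +a_n X_n)^{n+1}}\quad,
\end{equation}
where $\iota:S\hookrightarrow V$ is the inclusion and $N$ is the complement of
the Newton polyhedron in the positive orthant. He proved it for $n\le 2$ in
\cite{Alu13}. In \cite{Alu16} he proved it for all $n$, for divisors with regular
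crossings, and as an identity in $A_*S$. In \cite{Alu21} he obtained a version for
arbitrary subschemes of complex projective space: there all the $X_i$ equal the
hyperplane class, and a Newton-Okounkov body replaces the Newton polyhedron.
That paper also raises the problem of extending the result to other ambient
varieties and to classes in $A_*S$.

Monomial ideals are the ideals preserved by the diagonal torus, and homogeneous
ideals are those preserved by the scalars. We show that \eqref{eq:main} holds,
with the same integrand, for ideals preserved by {\em any\/} connected linear
algebraic group. This brings in schemes such as degeneracy loci of maps of vector
bundles and their thickenings, whose classes in general are not polynomials in
divisors on $V$ at all.

\subsection{}\label{setup}
We work over an algebraically closed field $\kk$. Let $G$ be a connected linear
algebraic group with maximal torus $T$, and let $W$ be an $n$-dimensional
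representation of $G$. A function $f$ on $W$ has {\em weight\/} $\chi$ if
$f(tv)=\chi(t)f(v)$ for $t\in T$. We write characters additively and identify them
with their first Chern classes, so that the equivariant Chow ring $A^*_T$ of a
point is the symmetric algebra of the character lattice. Choose coordinates
$x_1,\dots,x_n$ on $W$, of weights $X_1,\dots,X_n$. We assume that the open cone
$\mathfrak t^+$ of real cocharacters on which all $X_i$ are positive is nonempty.
This can always be arranged (Remark~\ref{homog}).

Let $I\subseteq \kk[W]$ be a nonzero $G$-stable ideal, defining $Z\subseteq W$.
Fix a term order, and let $\Delta(I)\subseteq\Rbb^n_{\ge0}$ be the closure of
\[
\{a/k \,|\, k\ge 1,\ \text{$x^a$ is the initial monomial of an element of $I^k$}\}\quad.
\]
This set is convex. The {\em Newton region\/} of $I$ is
$N=\Rbb^n_{\ge 0}\smallsetminus\Delta(I)$. The right-hand side of \eqref{eq:main}
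converges on $\mathfrak t^+$, and we denote the resulting function by $\zeta_I$.

Now let $V$ be a variety, possibly singular, let $\cP\to V$ be a principal
$G$-bundle, and let $\sigma$ be a section of the vector bundle $E=\cP\times^G W$.
Equivalently, $\sigma$ is an equivariant map $\cP\to W$. The $X_i$ are the Chern
roots of $E$. We call
\[
S=\sigma^{-1}(Z_E)\quad,\qquad\text{where } Z_E=\cP\times^G Z\subseteq E\quad,
\]
the {\em invariant scheme\/} determined by these data, and we assume $S\ne V$.

For $v\in Z$, let $\ell(v)$ be the analytic spread of $I$ at $v$. Thus the fiber
over $v$ of the blow-up of $W$ along $Z$ has dimension $\ell(v)-1$. The function
$\ell$ is $G$-invariant and upper semicontinuous, so it determines closed subsets
\[
S_j=\{p\in S \,|\, \ell(\sigma(p))\ge j\}\quad,\qquad j\ge 1\quad.
\]

\begin{example}\label{introex}
---Let $G=(\Gm)^n$ act diagonally. Then $I$ is a monomial ideal and $N$ is the
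usual Newton region. Effective Cartier divisors $X_1,\dots,X_n$ determine a
section of $E=\bigoplus\cO(X_i)$, and $S$ is the corresponding monomial scheme.

---Let $G=\GL_e\times \GL_f$ act on $W=\Hom(\kk^e,\kk^f)$. Then $\sigma$ is a map
of vector bundles. Ideals of minors give its degeneracy loci; their products,
sums, and symbolic powers give other invariant schemes.

---Let $V$ be a nonsingular projective toric variety or a product of
Grassmannians, presented in the usual way as the quotient of an open set
$\cP\subseteq W$. Then every closed subscheme $S\subsetneq V$ is an invariant
scheme.
\qede\end{example}

\subsection{}
The ring $A^*_G$ is the ring of characteristic classes of principal $G$-bundles
(\cite{EG}), and the kernel of the restriction $A_G^*\to A_T^*$ is torsion. If
$A^*_G$ is torsion-free, as it is for tori and for products of general linear
groups, the following statement holds with integer coefficients. Otherwise it is
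to be read with rational coefficients.

\begin{theorem}\label{mainthm}
The function $\zeta_I$ is rational and regular at the origin, and the terms of its
Taylor series come from $A^*_G$. Hence it may be evaluated on $\cP$, giving a class
$\zeta_I\cap[V]\in A_*V$.
\begin{enumerate}
\item[(i)] Formula \eqref{eq:main} holds, that is, $\iota_*s(S,V)=\zeta_I\cap[V]$,
provided that
\begin{equation}\label{eq:cond}
\codim_V S_j\ge j\quad\text{for all $j\ge 1$}\quad.
\end{equation}
\item[(ii)] If \eqref{eq:cond} fails, let $c$ be the minimum of $\codim_V S_j$ over
the $j$ for which it fails. Then $\iota_*s(S,V)-\zeta_I\cap[V]$ vanishes in
codimension $<c$, and in codimension $c$ it is the class of a nonzero effective
cycle.
\end{enumerate}
In particular, if $V$ is projective, then \eqref{eq:main} holds if and only if
\eqref{eq:cond} does.
\end{theorem}

The locus $\{\ell\ge j\}$ has codimension at least $j$ in $W$, since the
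exceptional divisor has dimension $n-1$. So \eqref{eq:cond} holds if $\cP\to W$ is
flat, as in the last case of Example~\ref{introex}. It also holds if $Z$ consists
of finitely many orbits $O$, and the locus where $\sigma$ lies in $O$ has
codimension at least $\codim_W O$ for each of them. For monomial schemes it is
therefore enough that the divisors meet properly.

Next we ask when the integral computes $s(S,V)$ itself, as it does in
\cite{Alu16}. The section $\sigma$ induces a pull-back
$\sigma^\#:A^G_*Z\to A_*S$, recalled in \S\ref{equiv}.

\begin{theorem}\label{refined}
Let $\kk=\Cbb$.
\begin{enumerate}
\item[(i)] Assume that $G$ has finitely many orbits in $W$. Then each term of
$\zeta_I$ is the push-forward of a unique class in $A^G_*Z\otimes\Qbb$. If
$\hat\zeta_I$ is the sum of these classes and \eqref{eq:cond} holds, then
\[
s(S,V)=\sigma^\#\hat\zeta_I\quad\text{in } A_*S\otimes\Qbb\quad.
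\]
The same is true over $\Zbb$ if every stabilizer is an extension of a product of
general linear groups by a unipotent group.
\item[(ii)] Assume that $G$ has infinitely many orbits in $W$. Then there are two
$G$-stable ideals with the same radical and the same Newton region, and data
$(V,\cP,\sigma)$ satisfying \eqref{eq:cond} for both, such that the two Segre
classes differ in $A_*S_{\mathrm{red}}\otimes\Qbb$.
\end{enumerate}
\end{theorem}

The integral form of (i) applies to monomial ideals, to spaces of matrices, and
more generally to representations of Dynkin quivers: in these cases the
stabilizers are unit groups of finite-dimensional algebras.

\subsection{}
The computation behind Theorem~\ref{mainthm} allows $W$ to be replaced by an
invariant subvariety. As a result, the class of $\iota_*s(S,V)$ modulo numerical
equivalence is given by a single Newton-Okounkov integral for {\em every\/}
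subscheme $S\subsetneq V$ of {\em every\/} complex projective variety
(Corollary~\ref{projective}). This settles the numerical part of the problem
raised in \cite{Alu21}. We do not obtain a formula in $A_*S$ in this generality.
Theorem~\ref{refined}~(ii) shows that the Newton region and the support of $S$ do
not suffice for that purpose.

\subsection{}
In general $\Delta(I)$ involves all powers of $I$. If $W$ is multiplicity-free,
it may be replaced by a polyhedron read off from the highest weights of a set of
generators (Proposition~\ref{multfree}). For ideals of minors the integration can
then be carried out completely.

Let $\varphi:\cE\to\cF$ be a map of vector bundles of ranks $e\le f$. Let
$\alpha_1,\dots,\alpha_e$ and $\beta_1,\dots,\beta_f$ be the Chern roots of
$\cE^\vee$ and $\cF$, and set $X_{ij}=\alpha_i+\beta_j$. For
$J\subseteq\{1,\dots,e\}$ let
\[
\alpha_J=\sum_{i\in J}\alpha_i\quad,\qquad
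D_J(\alpha)=\prod_{\substack{i,i'\in J\\ i<i'}}(\alpha_{i'}-\alpha_i)
\prod_{i\in J,\ i'\notin J}(\alpha_{i'}-\alpha_i)\quad.
\]
Define $\beta_K$ and $D_K(\beta)$ likewise for $K\subseteq\{1,\dots,f\}$.

\begin{theorem}\label{degloci}
Let $V$ be a complex variety, let $1\le t\le e$, and let $S$ be the scheme defined
by the $t\times t$ minors of $\varphi$. Assume that the locus $\rk\varphi\le i$ has
codimension at least $(e-i)(f-i)$ for $0\le i<t$. Then
\[
\iota_*s(S,V)=\Big(1-\sum_{|J|=|K|=t}\frac{R_{JK}}{1+\alpha_J+\beta_K}\Big)\cap[V]\quad,
\]
where
\[
R_{JK}=\frac{\prod_{i=1}^e\prod_{j=1}^f X_{ij}}{D_J(\alpha)\,D_K(\beta)}
\sum_{(k,l)\in J\times K}\ \Res_{z=X_{kl}}\
\frac{z^{t-1}\det\Big(\dfrac 1{X_{ij}(z-X_{ij})}\Big)_{i\in J,\,j\in K}}
{\prod_{i\notin J,\,j\notin K}(X_{ij}-z)}\quad.
\]
\end{theorem}

The expression is computed with $\alpha_i,\beta_j$ as indeterminates. The poles of
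the $R_{JK}$ cancel in the sum, which expands as a power series in the Chern
classes of $\cE$ and $\cF$. The first nonzero term of the resulting Segre class is
the Thom-Porteous class.

\begin{example}\label{introex2}
For $e=f$ and $t=e-1$ the sum collapses (\S\ref{submax}):
\begin{equation}\label{eq:submax}
\zeta_I=1-\frac 1z\,
\frac{\det\big(\frac 1{X_{ij}}+\frac 1{z-X_{ij}}\big)}{\det\big(\frac 1{X_{ij}}\big)}
\quad,\qquad z=1+c_1(\cF)-c_1(\cE)\quad.
\end{equation}
Take the generic $3\times 3$ matrix on $\Pbb^8$, and let $H$ be the hyperplane
class. As $\alpha_i\to 0$ and $\beta_j\to H$, the quotient in \eqref{eq:submax}
tends to a quotient of Hankel determinants of derivatives. With $\rho=H/(1+2H)$,
we get
\begin{align*}
1-\zeta_I
&=\frac{\det\big((i+j)!\,(1+(-1)^{i+j}\rho^{i+j+1})\big)_{0\le i,j\le 2}}{4(1+3H)}\\
&=\frac{1+2\rho+4\rho^2+8\rho^3+10\rho^4+8\rho^5+4\rho^6+2\rho^7+\rho^8}{1+2H}\quad,
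\end{align*}
and hence
\[
\iota_*s(S,\Pbb^8)=6H^4-36H^5+132H^6-378H^7+927H^8\quad.
\]
In this small case $S=\Pbb^2\times\Pbb^2$ is nonsingular, which provides a check.
The inverse Chern class of its normal bundle pushes forward to
\[
\frac{6H^4+18H^5+24H^6+18H^7+9H^8}{(1+H)^9}\quad,
\]
and this is the same class.
\qede\end{example}

\subsection{}
The proofs in \cite{Alu13} and \cite{Alu16} follow a principalization of the ideal
one blow-up at a time. Here we compute instead the leading term of the Hilbert
series of the Rees algebra in two ways. The interpretation of such leading terms as
equivariant multiplicities is due to Joseph and Rossmann (\cite{Ros}; see also
\cite{Bri97}). The use of value semigroups goes back to Okounkov and was developed
in \cite{LM} and \cite{KK}; it was applied to Segre classes in \cite{Alu21}. The
rationality of $\zeta_I$ for homogeneous and multihomogeneous ideals is known from
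\cite{Alu17}, \cite{Jor}, \cite{Alu24}; see \cite{CR} for a mixed version.
Proposition~\ref{multfree} is in the tradition of the degree formulas of
Kazarnovskii \cite{Kaz} and Brion \cite{Bri89}. The polyhedra attached to ideals of
minors come from \cite{DEP}, and related integrals compute their
$j$-multiplicities in \cite{JMV}. Classes supported on degeneracy loci, as in
Theorem~\ref{refined}, were studied by Pragacz \cite{Pra}.

Sections~\ref{proof} and~\ref{proofref} contain the proofs of
Theorems~\ref{mainthm} and~\ref{refined}. Multiplicity-free representations and
Theorem~\ref{degloci} are the subject of \S\ref{examples}.


\section{Proof of Theorem~\ref{mainthm}}\label{proof}

\subsection{Equivariant Segre classes}\label{equiv}
We use the equivariant Chow groups of \cite{EG}, and allow series with one term in
each codimension. Let $Y$ be a $G$-variety and $Z\subsetneq Y$ an invariant closed
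subscheme. If $\pi:\Til Y\to Y$ is the blow-up along $Z$, with exceptional divisor
$D$, then the equivariant Segre class is
\[
s^G(Z,Y)=\pi_*\big(c^G(\cO(D))^{-1}\cap[D]\big)\in A^G_*Z
\]
(cf.~\cite[Corollary~4.2.2]{Ful}). It restricts to $s^T(Z,Y)$. We identify
$A^G_*W$ with $A^*_G$ and $A^T_*W$ with $A^*_T$.

In the situation of \S\ref{setup}, the section $\sigma:V\to E$ is a regular
embedding of codimension $n$. We define $\sigma^\#$ to be flat pull-back followed
by the refined Gysin map:
\[
\sigma^\#:\quad A^G_*Z\longrightarrow A^G_*(\cP\times Z)=A_*Z_E
\overset{\sigma^!}\longrightarrow A_*S\quad.
\]
This commutes with push-forward from $Z$ to $W$ and from $S$ to $V$. The
corresponding map $A^*_G=A^G_*W\to A_*V$ evaluates a characteristic class on $\cP$
and caps it with $[V]$. Since blow-ups commute with flat base change,
\begin{equation}\label{eq:sharp}
\sigma^\# s^G(Z,W)=\sigma^! s(Z_E,E)\quad.
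\end{equation}
We will identify the push-forward of $s^T(Z,W)$ with $\zeta_I$, and then compare
\eqref{eq:sharp} with $s(S,V)$.

\subsection{The universal case}\label{universal}
Let $Y\subseteq W$ be a $T$-stable closed subvariety of dimension $d$, and let
$R=\kk[Y]$. The weight spaces of $R$ are finite-dimensional, because
$\mathfrak t^+\ne\emptyset$. By a {\em graded valuation\/} we mean a function $\nu$
from the nonzero weight vectors of $R$ to $\Zbb^d$, together with a homomorphism
$\wt$ from $\Zbb^d$ to the character lattice, such that
\begin{itemize}
\item $\nu(fg)=\nu(f)+\nu(g)$, and $f$ has weight $\wt(\nu(f))$;
\item $\nu$ takes exactly $\dim U$ values on $U\smallsetminus 0$, for every subspace
$U$ of a weight space;
\item the values of $\nu$ generate the group $\Zbb^d$.
\end{itemize}
For $Y=W$, the exponent of the initial monomial is a graded valuation, with
$\wt(a)=a_1X_1+\cdots+a_nX_n$.

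Graded valuations exist for every $Y$. Indeed, let $\Lambda$ be the group generated
by the weights of $R$, and let $K_0$ be the field of quotients of weight vectors of
equal weight. Inverting all nonzero weight vectors turns $R$ into a Laurent
polynomial ring $\bigoplus_{\chi\in\Lambda}K_0\,y^\chi$, so $K_0$ has transcendence
degree $d-\rk\Lambda$. A flag at a nonsingular point of a model of $K_0$ gives a
surjective valuation $\nu_0:K_0^*\to\Zbb^{d-\rk\Lambda}$ which takes exactly
$\dim U$ values on each finite-dimensional subspace $U$ (\cite[\S1]{LM}). For $f$ of
weight $\chi$, set $\nu(f)=(\chi,\nu_0(f/y^\chi))$.

Fix a graded valuation. For a nonzero $T$-stable ideal $I\subseteq R$, defining
$Z\subsetneq Y$, let $\Delta(I)\subseteq\Rbb^d$ be the closure of
$\bigcup_{k\ge1}\frac 1k\nu(I^k)$, and let $N=\Delta(R)\smallsetminus\Delta(I)$.
For $Y=W$ and a term order, this is the notation of \S\ref{setup}.

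\begin{prop}\label{univ}
Let $I$ be generated by nonzero weight vectors $g_0,\dots,g_b$ of weights
$\delta_0,\dots,\delta_b$. Then on $\mathfrak t^+$ the integral
\begin{equation}\label{eq:univ}
\int_N\frac{d!\,X_1\cdots X_n\,da_1\cdots da_d}{(1+\wt(a))^{d+1}}
\end{equation}
is the quotient of an element of $A^*_T$ by $\prod_j(1+\delta_j)$. Its Taylor
series is the push-forward of $s^T(Z,Y)$ to $A^T_*W$.
\end{prop}

To prove this, let $\cR=\bigoplus_{k\ge0}I^k$ be the Rees algebra, a domain of
dimension $d+1$. We grade it by the characters of $T\times\Gm$, giving its $k$-th
summand the additional weight $ku$. Let
\[
\Gamma=\{(k,a)\,|\,k\ge0,\ a\in\nu(I^k)\}\subseteq\Zbb^{d+1}\quad.
\]
This semigroup generates the group $\Zbb^{d+1}$. Evaluate all characters at a point
of $\mathfrak t^+$, and take $u>0$. By the defining properties of $\nu$, the Hilbert
series of $\cR$ specializes to
\[
H_I(\epsilon)=\sum_{(k,a)\in\Gamma}e^{-\epsilon(uk+\wt(a))}\quad,\qquad\epsilon>0\quad.
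\]
We compute in two ways the limit
\begin{equation}\label{eq:Phi}
\Phi_I(u)=X_1\cdots X_n\lim_{\epsilon\to0}\epsilon^{d+1}H_I(\epsilon)\quad.
\end{equation}

\begin{claim}\label{geom}
The limit exists, and $\Phi_I(u)$ is the quotient of an element of $A^*_T[u]$ by
$\prod_j(u+\delta_j)$. Its expansion in powers of $1/u$ is
\[
\Phi_I(u)=\sum_{i\ge0}(-1)^i\,q_*\big(D^i\cap[\Til Y]\big)\,u^{-i-1}\quad,
\]
where $q:\Til Y\to W$ is the natural map and $D$ stands for $c_1^T(\cO(D))$.
\end{claim}

\begin{proof}
The generators $g_j$ embed $\Spec\cR$ with codimension $n+b-d$ in
$W\times\Abb^{b+1}$, where the new coordinates have weights $u+\delta_j$. Let
$[\Spec\cR]\in A^*_T[u]$ be its equivariant class. We use the standard fact that
the equivariant class of an invariant subvariety of a torus representation is its
multidegree, that is, the lowest term of the numerator of its Hilbert series
(\cite[Chapter~8]{MS}, \cite[\S1]{KMS}). In our notation,
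\[
H_I(\epsilon)=\frac{\epsilon^{n+b-d}\,[\Spec\cR]+O(\epsilon^{n+b-d+1})}
{\prod_i(1-e^{-\epsilon X_i})\prod_j(1-e^{-\epsilon(u+\delta_j)})}\quad.
\]
Therefore $\Phi_I(u)=[\Spec\cR]/\prod_j(u+\delta_j)$.

The same generators embed $\Til Y$ in $W\times\Pbb^b$. Let
$L\subseteq\Til Y\times\Abb^{b+1}$ be the tautological line bundle, with quotient
$Q$. The $T$-invariant section $(g_0,\dots,g_b)$ of $L$ has zero scheme $D$, and
$\Gm$ scales the fibers. Thus the equivariant first Chern class of $L$ is $u+D$,
and
\[
(u+D)\,c_b(Q)=\prod_j(u+\delta_j)\quad.
\]
The class of $L$ as a subvariety of $\Til Y\times\Abb^{b+1}$ is $c_b(Q)$, and the
projection $L\to\Spec\cR$ is proper and birational. Hence
$[\Spec\cR]=q_*(c_b(Q)\cap[\Til Y])$. Inverting $u+D$ as a series in $1/u$ gives the
stated expansion.
\end{proof}

\begin{claim}\label{conv}
The set $\Delta(I)$ is convex, and
\[
\Phi_I(u)=\int_{\Delta(I)}\frac{d!\,X_1\cdots X_n\,da_1\cdots da_d}{(u+\wt(a))^{d+1}}\quad.
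\]
\end{claim}

\begin{proof}
Let $C\subseteq\Rbb^{d+1}$ be the closed convex cone spanned by $\Gamma$, and write
$\psi(\kappa,a)=u\kappa+\wt(a)$. Positive rational multiples of elements of $\Gamma$
are dense in $C$. It follows that the slice of $C$ at height $\kappa>0$ is
$\kappa\Delta(I)$. In particular $\Delta(I)$ is convex.

Write $\Gamma$ as an increasing union of finitely generated semigroups $\Gamma_i$,
each generating the group $\Zbb^{d+1}$, and let $C_i$ be the cone spanned by
$\Gamma_i$. By a theorem of Khovanskii (see \cite[\S1]{KK}), $\Gamma_i$ contains a
translate of $C_i\cap\Zbb^{d+1}$. Comparing with Riemann sums,
\[
\lim_{\epsilon\to0}\epsilon^{d+1}H_I(\epsilon)\ge\int_{C_i}e^{-\psi}\quad.
\]
The union of the $C_i$ is convex and dense in $C$, so it has full measure in $C$.
By monotone convergence the same inequality holds with $C$ in place of $C_i$.

The limit is finite by Claim~\ref{geom}, so $\int_Ce^{-\psi}<\infty$. This forces
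$\psi>0$ on $C\smallsetminus0$: otherwise $C$ would contain the sum of a ball and a
ray on which $\psi\le0$. Consequently the Riemann sums
$\epsilon^{d+1}\sum_{\gamma\in C\cap\Zbb^{d+1}}e^{-\epsilon\psi(\gamma)}$ converge
to $\int_Ce^{-\psi}$. Since $\Gamma\subseteq C\cap\Zbb^{d+1}$, this gives the
opposite inequality. Finally,
\[
\int_Ce^{-\psi}
=\int_{\Delta(I)}\int_0^\infty\kappa^d e^{-\kappa(u+\wt(a))}\,d\kappa\,da
=\int_{\Delta(I)}\frac{d!\,da}{(u+\wt(a))^{d+1}}\quad.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{univ}]
By Claim~\ref{conv}, applied to $R$ and to $I$, the integral \eqref{eq:univ} equals
$\Phi_R(1)-\Phi_I(1)$. By Claim~\ref{geom} we have $\Phi_R(u)=[Y]/u$. Since
$\Phi_I$ is homogeneous in $u$ and the characters, the same claim shows that the
Taylor series of $\Phi_R(1)-\Phi_I(1)$ is
$\sum_{i\ge1}(-1)^{i-1}q_*(D^i\cap[\Til Y])$. This is the push-forward of
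$s^T(Z,Y)$.
\end{proof}

\subsection{Pulling back}\label{pullback}
We return to the situation of \S\ref{setup}. Let $B\subseteq S$ be the union, over
all $j$, of the irreducible components of $S_j$ of codimension less than $j$ in $V$.
Thus \eqref{eq:cond} says that $B=\emptyset$; if it fails, then $\codim_VB=c$.

\begin{prop}\label{pull}
If $B=\emptyset$, then $s(S,V)=\sigma^\#s^G(Z,W)$ in $A_*S$. Otherwise
$s(S,V)-\sigma^\#s^G(Z,W)$ vanishes in codimension $<c$, and in codimension $c$ it is
a combination with positive coefficients of the components of $B$ of
codimension~$c$.
\end{prop}

\begin{proof}
Let $m=\dim V$. Let $\pi:\Til E\to E$ be the blow-up along $Z_E$, with exceptional
divisor $D$, and let $h=c_1(\cO(-D))$. Set $V'=\Til E\times_EV$. We use the letter
$\pi$ for all restrictions of this map. The map $V'\to V$ is an isomorphism over
$V\smallsetminus S$, and its fibers over $S_j\smallsetminus S_{j+1}$ have dimension
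$j-1$. The closure $\Til V$ of $V\smallsetminus S$ in $V'$ is the blow-up of $V$
along $S$, and $D$ restricts to its exceptional divisor.

By the definition of $B$, the part of $V'$ over $S\smallsetminus B$ has dimension at
most $m-1$. So $A_m(V'\smallsetminus\pi^{-1}B)$ is freely generated by the
restriction of $[\Til V]$. The class $\sigma^![\Til E]\in A_mV'$ restricts to this
generator, as one sees over $V\smallsetminus S$. Hence
\[
\sigma^![\Til E]=[\Til V]+\eta\quad\text{for some }\eta\in A_m(\pi^{-1}B)\quad.
\]
Refined Gysin maps commute with proper push-forwards, with Chern classes, and with
one another (\cite[\S\S6.2--6.4]{Ful}). Therefore
\[
\sigma^!s(Z_E,E)=\pi_*\Big(\frac 1{1-h}\cap D\cdot\sigma^![\Til E]\Big)
=s(S,V)-\sum_{i\ge1}\pi_*(h^i\cap\eta)
\]
in $A_*S$. By \eqref{eq:sharp}, this proves the statement if $B=\emptyset$. In
general $\pi_*(h^i\cap\eta)$ lies in $A_{m-i}B$. This group is zero for $i<c$, and
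for $i=c$ it is free on the components of $B$ of codimension $c$. It remains to
prove the following claim.

\begin{claim}
Every component $F$ of $B$ of codimension $c$ has positive coefficient in
$\pi_*(h^c\cap\eta)\in A_{m-c}B$.
\end{claim}

The coefficient is unchanged on restricting to an open set that meets $F$. So we
may assume that $V$ is affine and $B=F$. Generators of the ideal of $Z_E$ then embed
$\Til E$ in some $E\times\Pbb^b$, with $h$ the hyperplane class. Since $F$ lies in
some $S_j$ with $j>c$, the fibers of $V'$ over $F$ have dimension at least $c$.

Let $\Pi\subseteq\Pbb^b$ be a general linear subspace of codimension $c$. We use a
subscript $\Pi$ for intersection with $E\times\Pi$, and write $\Pi^!$ for the
corresponding Gysin map. This intersection lowers by at least $c$ the dimension of
each of
\[
\Til E\quad,\qquad D\quad,\qquad V'\smallsetminus\pi^{-1}F\quad,\qquad
\Til V\cap\pi^{-1}F\quad.
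\]
By the positivity of intersection multiplicities along proper components
(\cite[Proposition~7.1]{Ful}), $\Pi^![\Til E]$ is an effective cycle with support
$\Til E_\Pi$. None of its components lies in $D$. Hence
$\gamma=\pi_*\Pi^![\Til E]$ is an effective cycle of codimension $c$ on $E$, with
support $|\gamma|=\pi(\Til E_\Pi)$.

The set $\sigma^{-1}|\gamma|=\pi(V'_\Pi)$ contains $F$, because every fiber over $F$
meets $\Pi$. Outside $F$ it has dimension at most $m-c$. So $\sigma$ meets $\gamma$
properly, and $\sigma^!\gamma$ is a well-defined cycle. By the same positivity
statement, $F$ has positive coefficient in it. On the other hand, as cycles on
$\sigma^{-1}|\gamma|$,
\[
\sigma^!\gamma=\pi_*\Pi^!\sigma^![\Til E]=\pi_*\Pi^![\Til V]+\pi_*(h^c\cap\eta)\quad.
\]
As $\Til V\cap\pi^{-1}F$ has dimension at most $m-1$, its intersection with
$E\times\Pi$ has dimension less than $m-c$. Thus $F$ does not appear in
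$\pi_*\Pi^![\Til V]$. This proves the claim and the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
By Proposition~\ref{univ} with $Y=W$, the function $\zeta_I$ is rational and regular
at the origin, and its Taylor series is the restriction to $T$ of the push-forward
of $s^G(Z,W)$ to $A^*_G$. Therefore $\zeta_I\cap[V]=\iota_*\sigma^\#s^G(Z,W)$, and
(i) and (ii) follow from Proposition~\ref{pull}. On a projective variety a nonzero
effective cycle has positive degree, which gives the last assertion.
\end{proof}

\begin{remark}\label{homog}
If $\mathfrak t^+$ is empty, replace $W$ by $W\oplus\kk$, the group $G$ by
$G\times\Gm$ with $\Gm$ acting by scalars, $I$ by its homogenization, and $\sigma$
by the section $(\sigma,1)$ of $E\oplus\cO$. This changes neither $S$ nor the sets
$S_j$. Also, the first assertion of Proposition~\ref{pull}, and with it
Theorem~\ref{mainthm}~(i), extends to pure-dimensional schemes $V$ by additivity
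over components (\cite[Lemma~4.2]{Ful}).
\qede\end{remark}

\subsection{Subschemes of projective varieties}
Let $V$ be a projective variety, embedded in a product $M$ of Grassmannians of
$r_i$-dimensional quotients of $\kk^{n_i}$. Let
\[
W=\bigoplus_i\Hom(\kk^{n_i},\kk^{r_i})\quad,\qquad G=\prod_i\GL_{r_i}\quad.
\]
The open set $W^\circ$ of tuples of surjections is a principal $G$-bundle over $M$.
Let $Y\subseteq W$ be the closure of the inverse image of $V$, let $d=\dim Y$, and
fix a graded valuation on $\kk[Y]$. For a closed subscheme $S\subsetneq V$, let $N_S$
be the Newton region of the scheme-theoretic closure $Z\subseteq Y$ of the inverse
image of $S$.

\begin{corol}\label{projective}
For every $S\subsetneq V$, the push-forward of $s(S,V)$ to $A_*M$ is
\[
\int_{N_S}\frac{d!\,X_1\cdots X_n\,da_1\cdots da_d}{(1+\wt(a))^{d+1}}\quad,
\]
expanded as a series in the Chern roots of the universal quotient bundles. If
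$\kk=\Cbb$, the embedding $V\subseteq M$ may be chosen so that, for all $S$, this
class determines $\iota_*s(S,V)$ up to numerical equivalence on $V$.
\end{corol}

\begin{proof}
Since $A^*_G\to A^*_T$ is injective, Proposition~\ref{univ} identifies the integral
with the push-forward of $s^G(Z,Y)$ to $A^G_*W$. Restriction to
$A^G_*W^\circ=A_*M$ gives the first statement.

By definition, numerical equivalence is tested against polynomials in Chern classes
of vector bundles on $V$. The group of cycles modulo numerical equivalence is
finitely generated (\cite[Example~19.1.4]{Ful}), so finitely many bundles suffice
for the test. Twist them by powers of a very ample line bundle so that they become
globally generated, and add that line bundle to the list. These bundles embed $V$ in
a product $M$ of Grassmannians. By the projection formula, a class on $V$ with zero
push-forward to $M$ is numerically trivial.
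\end{proof}


\section{Proof of Theorem~\ref{refined}}\label{proofref}

From now on $\kk=\Cbb$, except in Remark~\ref{monom}.

\subsection{Finitely many orbits}
By Propositions~\ref{univ} and~\ref{pull}, part (i) follows from the next
statement: it forces $\hat\zeta_I=s^G(Z,W)$.

\begin{claim}\label{inj}
If $G$ has finitely many orbits in $W$, then $A^G_*Z\to A^G_*W$ is injective after
tensoring with $\Qbb$. It is injective over $\Zbb$ if the stabilizers are as in
Theorem~\ref{refined}~(i).
\end{claim}

\begin{proof}
We use the usual parity argument in equivariant Borel-Moore homology $H^G_*$
(\cite[\S2.8]{EG}). For an orbit $G/G_v$, the cycle map $A^G_*\to H^G_*$ is the map
$A^*_{G_v}\to H^*(BG_v)$. For every complex linear algebraic group, this map is an
isomorphism with rational coefficients, and in particular the odd cohomology
vanishes (\cite[Chapter~2]{Tot}). For an extension of a product of general linear
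groups by a unipotent group the same holds over $\Zbb$, both sides being polynomial
rings in Chern classes. (In that case $A^*_G$ is torsion-free, as $G$ is the
stabilizer of $0$.) We use the corresponding coefficients in what follows.

We show by induction on the number of orbits that every locally closed $G$-stable
$Y\subseteq W$ has no odd homology and has bijective cycle map. Let $Y'\subseteq Y$
be a closed orbit, with complement $Y''$. The long exact sequence shows that $Y$ has
no odd homology, and that
\[
0\to H^G_*Y'\to H^G_*Y\to H^G_*Y''\to0
\]
is exact. The exact sequence $A^G_*Y'\to A^G_*Y\to A^G_*Y''\to0$ maps to this one by
isomorphisms on the outer terms, hence also on the middle term.

Now $H^G_*Z\to H^G_*W$ is injective, because $W\smallsetminus Z$ has no odd homology.
The claim follows.
\end{proof}

\begin{remark}\label{monom}
For the diagonal torus the injectivity is elementary, and holds over $\Zbb$ for any
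$\kk$. Let $W_J$ be the subspace $\{x_i=0,\ i\in J\}$. Stratifying by orbits shows
that $A^T_*Z$ is spanned by the classes $X^a\cap[W_J]$, where $W_J\subseteq Z$ and
the monomial $X^a$ involves only the $X_i$ with $i\in J$. These classes push forward
to the distinct monomials $X^a\prod_{i\in J}X_i$. The resulting lift of $\zeta_I$ is
the one used in \cite{Alu16}. With Remark~\ref{homog}, this recovers the main theorem
of that paper, and weakens its regular crossings hypothesis to \eqref{eq:cond}.
\qede\end{remark}

\subsection{Infinitely many orbits}
To prove (ii), choose a countable algebraically closed field $\kk_0\subseteq\Cbb$
over which $G$ and its action, in the coordinates $x_i$, are defined. A countable
cover of a complex variety by locally closed subsets has a finite subcover, by
Noetherian induction. So there are uncountably many orbits. They have distinct
closures, and hence there is a point $v_1\in W$ such that $Y_1=\overline{Gv_1}$ is
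not defined over $\kk_0$.

Choose a conjugate $v_2$ of $v_1$ over $\kk_0$ such that the fields $\kk_0(v_1)$ and
$\kk_0(v_2)$ are algebraically independent over $\kk_0$. They are then linearly
disjoint, as $\kk_0$ is algebraically closed. So their compositum has a
$\kk_0$-automorphism exchanging $v_1$ and $v_2$, and this extends to an automorphism
$\tau$ of $\Cbb$. It exchanges $Y_1$ and $Y_2=\overline{Gv_2}$. We have
$Y_1\ne Y_2$: otherwise the smallest field of definition of $Y_1$ would lie in
$\kk_0(v_1)\cap\kk_0(v_2)=\kk_0$. The two varieties have the same codimension
$c\ge1$.

Let $I_1,I_2$ be their ideals, and set $I=I_1^2I_2$ and $I'=I_1I_2^2$. Acting on the
coefficients of polynomials, $\tau$ carries $I^k$ to $(I')^k$ and preserves initial
monomials. So $I$ and $I'$ have the same Newton region. They also have the same
radical.

Finally, let $U$ be a nonempty open subset of a representation of $G$ such that
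$U\to U/G$ is a principal bundle over a variety (\cite{EG}). Let $\cP=W\times U$ and
$V=\cP/G$, and let $\sigma$ correspond to the projection $\cP\to W$. This projection
is flat, so \eqref{eq:cond} holds for both ideals. Both invariant schemes have the
two components $F_i=(Y_i\times U)/G$. The coefficient of a component in the Segre
class is the Samuel multiplicity (\cite[\S4.3]{Ful}). So the terms of codimension $c$
are $2^c[F_1]+[F_2]$ for $I$ and $[F_1]+2^c[F_2]$ for $I'$. These differ in
$A_*(F_1\cup F_2)\otimes\Qbb$, which proves (ii).\qed


\section{Examples for nonabelian groups}\label{examples}

\subsection{Multiplicity-free representations}\label{mf}
Let $G$ be reductive, and assume that no irreducible representation occurs twice in
$\Cbb[W]$. Examples are the diagonal torus, and the spaces of general, symmetric, and
skew-symmetric matrices. Fix a system of positive roots. There are linearly
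independent dominant weights $\omega_1,\dots,\omega_r$ such that
\[
\Cbb[W]=\bigoplus_{\lambda\in\Zbb_{\ge0}\omega_1+\cdots+\Zbb_{\ge0}\omega_r}M_\lambda\quad,
\]
where $M_\lambda$ is irreducible with highest weight $\lambda$, weights of functions
being understood as in \S\ref{setup} (\cite{HU}). We identify $a\in\Rbb^r$ with
$\sum a_i\omega_i$. Let $\Sigma\subseteq\Rbb^r$ be the cone spanned by the vectors
$\lambda+\lambda'-\mu$ with $M_\mu\subseteq M_\lambda M_{\lambda'}$. This is a
polyhedral cone (\cite{AB}), and does not depend on any ideal.

For the ideal $I$ generated by $M_{\lambda_1},\dots,M_{\lambda_s}$, define the
polyhedron
\[
P=\Rbb^r_{\ge0}\cap\big(\operatorname{conv}(\lambda_1,\dots,\lambda_s)
+\Rbb^r_{\ge0}-\Sigma\big)\quad.
\]
Let $\cW$ be the Weyl group and $\cW_0$ the common stabilizer of the $\omega_i$. Let
$\Theta$ be the set of positive roots that are not orthogonal to all the $\omega_i$.

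\begin{prop}\label{multfree}
With this notation,
\[
\zeta_I=X_1\cdots X_n\sum_{w\in\cW/\cW_0}w\left(\frac 1{\prod_{\theta\in\Theta}(-\theta)}
\int_{\Rbb^r_{\ge0}\smallsetminus P}
\frac{r!\,da_1\cdots da_r}{(1+a_1\omega_1+\cdots+a_r\omega_r)^{r+1}}\right)\quad.
\]
\end{prop}

For the diagonal torus we have $\Sigma=0$ and $\Theta=\emptyset$, and $P$ is the
Newton polyhedron. In general the integral is a finite sum of rational functions,
which may be found from a triangulation as in \cite[\S3]{Alu13}.

\begin{proof}
Let $I_{[0]}=\Cbb[W]$ and $I_{[k]}=\bigoplus_{\lambda\in kP\cap\Zbb^r}M_\lambda$ for
$k\ge1$. We first show that, for some $k_0$,
\begin{equation}\label{eq:sandwich}
I^k\subseteq I_{[k]}\quad\text{for all $k$}\quad,\qquad
I_{[k]}\subseteq I^{k-k_0}\quad\text{for $k\ge k_0$}\quad.
\end{equation}
The ideal $I^k$ is the sum of the products
$M_{\lambda_{j_1}}\cdots M_{\lambda_{j_k}}M_\mu$, so the first inclusion follows
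from the definition of $\Sigma$.

For the second, let $\mathrm v$ be the order of vanishing along a component of the
exceptional divisor of the normalized blow-up of $I$. Since $G$ is connected,
$\mathrm v$ is $G$-invariant, and hence has a constant value $\mathrm v(\lambda)$ on
$M_\lambda\smallsetminus0$. Multiplying highest weight vectors shows that
$\mathrm v(\lambda)$ is linear in $\lambda$. This linear form is nonnegative on
$\Rbb^r_{\ge0}$ and nonpositive on $\Sigma$. Therefore
$\mathrm v(\lambda)\ge k\min_j\mathrm v(\lambda_j)=k\,\mathrm v(I)$ for
$\lambda\in kP$. These inequalities, for all such $\mathrm v$, say that $I_{[k]}$
lies in the integral closure of $I^k$ (\cite[Chapter~10]{HS}). The normalization of
the Rees algebra is finite over it, and \eqref{eq:sandwich} follows.

Let $H'(\epsilon)$ be the series defined like $H_I(\epsilon)$, with $I_{[k]}$ in place
of $I^k$. By \eqref{eq:sandwich}, $H_I\le H'\le H_I+O(\epsilon^{-n})$. So we may use
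$H'$ in \eqref{eq:Phi}. Evaluate at a point of $\mathfrak t^+$ where no root
vanishes. The Weyl character formula, for weights fixed by $\cW_0$, gives the
contribution of $M_\lambda\subseteq I_{[k]}$ to $H'$ as
\[
\sum_{w\in\cW/\cW_0}
\frac{e^{-\epsilon(uk+w\lambda)}}{\prod_{\theta\in\Theta}(1-e^{\epsilon\,w\theta})}\quad.
\]
By the Weyl dimension formula, $\dim M_\lambda$ is a polynomial of degree $|\Theta|$
in $\lambda$, whose leading form is positive on the open orthant. Counting
polynomials of bounded degree on $W$ then shows that $n=r+|\Theta|$. Each $w\omega_i$
is the weight of a nonconstant function, so it is positive on $\mathfrak t^+$. Hence
for each $w$ the sum over $(k,\lambda)$, multiplied by $\epsilon^{r+1}$, is a
convergent Riemann sum on the cone over $P$. We obtain
\begin{equation}\label{eq:laplace}
\Phi_I(u)=X_1\cdots X_n\sum_{w\in\cW/\cW_0}w\left(\frac 1{\prod_{\theta\in\Theta}(-\theta)}
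\int_0^\infty e^{-u\kappa}\int_{\kappa P}e^{-\lambda}\,d\lambda\,d\kappa\right)\quad,
\end{equation}
where $d\lambda=da_1\cdots da_r$. The double integral equals
$\int_Pr!\,(u+\lambda)^{-r-1}d\lambda$. Since
$\zeta_I=\Phi_{\Cbb[W]}(1)-\Phi_I(1)$, the statement follows.
\end{proof}

For the unit ideal we have $\Phi_I(u)=1/u$, and \eqref{eq:laplace} becomes an identity
of rational functions that we will need below:
\begin{equation}\label{eq:unit}
\sum_{w\in\cW/\cW_0}w\left(\frac 1{\prod_{\theta\in\Theta}(-\theta)}
\int_{\Rbb^r_{\ge0}}e^{-\lambda}\,d\lambda\right)=\frac 1{X_1\cdots X_n}\quad.
\end{equation}

\subsection{Degeneracy loci}
Let $W=\Hom(\Cbb^e,\Cbb^f)$ and $G=\GL_e\times\GL_f$, with weights
$X_{ij}=\alpha_i+\beta_j$. By the Cauchy decomposition, $W$ is multiplicity-free with
$r=e$ and $\omega_i=X_{11}+\cdots+X_{ii}$, and $M_{\omega_i}$ is spanned by the
$i\times i$ minors. In this subsection $\lambda_1,\dots,\lambda_e$ denote the
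coordinates of a weight $\lambda=\sum\lambda_iX_{ii}$. This change of coordinates is
unimodular, and the orthant becomes $\{\lambda_1\ge\cdots\ge\lambda_e\ge0\}$. The
group $\cW_0$ permutes $\beta_{e+1},\dots,\beta_f$, and
\[
\Theta=\{\alpha_i-\alpha_{i'}\,|\,i<i'\}\cup\{\beta_j-\beta_{j'}\,|\,j<j',\ j\le e\}\quad.
\]

The cone $\Sigma$ is spanned by the vectors $X_{ii}-X_{i+1,i+1}$. Indeed, its elements
are nonnegative combinations of positive roots, which gives one inclusion. For the
other, the Desnanot-Jacobi identity writes the product of the leading minors of sizes
$i-1$ and $i+1$ as a quadratic expression in minors of size $i$. Thus
$M_{\omega_{i-1}+\omega_{i+1}}\subseteq M_{\omega_i}M_{\omega_i}$, where $\omega_0=0$,
and $2\omega_i-\omega_{i-1}-\omega_{i+1}=X_{ii}-X_{i+1,i+1}$.

It follows that $\Rbb^e_{\ge0}-\Sigma$ is defined by the inequalities
$\lambda_j+\cdots+\lambda_e\ge0$ for all $j$. This makes Proposition~\ref{multfree}
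explicit for every $G$-stable ideal. For the ideal $I$ of $t\times t$ minors,
\[
P=\{\lambda_1\ge\cdots\ge\lambda_e\ge0\,|\,
\lambda_j+\cdots+\lambda_e\ge t-j+1\text{ for }1\le j\le t\}\quad.
\]

\begin{proof}[Proof of Theorem~\ref{degloci}]
The orbit of matrices of rank $i$ has codimension $(e-i)(f-i)$, so \eqref{eq:cond}
holds. By Theorem~\ref{mainthm} it suffices to show that
\begin{equation}\label{eq:parfrac}
\Phi_I(u)=\sum_{|J|=|K|=t}\frac{R_{JK}}{u+\alpha_J+\beta_K}\quad.
\end{equation}

We use Brion's formula for polyhedra containing no line (\cite{Bri88},
\cite[Chapters~6 and~8]{Bar}):
\[
\int_{\kappa P}e^{-\lambda}\,d\lambda=\sum_{\mu}e^{-\kappa\mu}\,\mathcal I_\mu\quad.
\]
Here $\mu$ runs over the vertices of $P$, and $\mathcal I_\mu$ is the rational function
which equals the integral of $e^{-\lambda}$ over the cone $\Rbb_{\ge0}(P-\mu)$ wherever
that integral converges. Substituting in \eqref{eq:laplace},
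\[
\Phi_I(u)=\prod_{i,j}X_{ij}\ \sum_{\mu}\sum_{w\in\cW/\cW_0}
w\left(\frac{\mathcal I_\mu}{\prod_{\theta\in\Theta}(-\theta)}\right)\frac 1{u+w\mu}\quad.
\]
The minors generating $I$ have weights $\alpha_J+\beta_K$. By Claim~\ref{geom}, all the
poles in $u$ other than $-(\alpha_J+\beta_K)$ cancel. By symmetry, we only need to
compute the residue for $J=K=\{1,\dots,t\}$, that is, at $u=-\omega_t$.

Since $\mu$ is dominant, $w\mu=\omega_t$ forces $\mu=\omega_t$ and $w=w'w''$, where $w'$
permutes the $\alpha_i,\beta_j$ of index $\le t$ and $w''$ permutes those of index
$>t$. Write $\lambda-\omega_t=(p_1,\dots,p_t,q_{t+1},\dots,q_e)$, and set
\[
p^-=\sum_i\max(-p_i,0)\quad,\qquad |q|=\sum_iq_i\quad.
\]
In the rest of the proof, $p$ and $q$ range over $p_1\ge\cdots\ge p_t$ and
$q_{t+1}\ge\cdots\ge q_e\ge0$. The cone $C=\Rbb_{\ge0}(P-\omega_t)$ is cut out by the
further inequalities $p_j+\cdots+p_t+|q|\ge0$ for $j\le t$, which together say that
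$|q|\ge p^-$. This cone contains no line, so $\omega_t$ is a vertex.

As we are proving an identity of rational functions, we may restrict to the open set
of real $\alpha,\beta$ at which no root vanishes and, for a fixed $z_0>0$,
\[
0<X_{ij}<z_0<X_{i'j'}\quad\text{for all } i,j\le t \text{ and } i',j'>t\quad.
\]
There the integrals of $e^{-w'w''\lambda}$ over $C$ all converge. The product of the
$-\theta$ involving one index $\le t$ and one index $>t$ is fixed by $w'w''$. The
product of those with both indices $\le t$ is alternating under $w'$. Together these
two products make up $D_J(\alpha)D_K(\beta)$. Summing over $w'$ and $w''$, we find that
the residue is
\begin{equation}\label{eq:res}
\frac{\prod_{i,j}X_{ij}}{D_J(\alpha)D_K(\beta)}\int_{|q|\ge p^-}F_1(p)F_2(q)\,dp\,dq\quad,
\end{equation}
where
\[
F_1(p)=\det\big(e^{-p_k\alpha_i}\big)_{i,k\le t}\det\big(e^{-p_k\beta_j}\big)_{j,k\le t}
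\quad,\qquad
F_2(q)=\sum_{w''}w''\left(\frac{e^{-\sum_{i>t}q_iX_{ii}}}{\prod_{\theta\in\Theta''}(-\theta)}\right)\quad.
\]
Here $w''$ is taken modulo $\cW_0$, and $\Theta''$ consists of the roots in $\Theta$ with
both indices $>t$.

Let $\operatorname{Re}z=z_0$. Andr\'eief's identity, the integral form of the
Cauchy-Binet formula, gives
\begin{align*}
\int e^{-zp^-}F_1(p)\,dp
&=\det\Big(\int_\Rbb e^{-yX_{ij}-z\max(-y,0)}\,dy\Big)_{i,j\le t}\\
&=\det\Big(\frac 1{X_{ij}}+\frac 1{z-X_{ij}}\Big)_{i,j\le t}\quad.
\end{align*}
Identity \eqref{eq:unit} for $(e-t)\times(f-t)$ matrices, with $\alpha_i-z$ in place of
$\alpha_i$, gives
\[
\int e^{z|q|}F_2(q)\,dq=\frac 1{\prod_{i,j>t}(X_{ij}-z)}\quad.
\]
Both integrals converge absolutely. Let $g(y)$ be the integral of $F_1F_2$ over the
region $|q|-p^-\ge y$. By Fubini's theorem,
\[
\int_\Rbb e^{zy}g(y)\,dy=\frac 1z\int e^{z(|q|-p^-)}F_1F_2\,dp\,dq
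=\frac{z^{t-1}\det\big(\frac 1{X_{ij}(z-X_{ij})}\big)_{i,j\le t}}{\prod_{i,j>t}(X_{ij}-z)}\quad.
\]
Call this rational function $\hat g(z)$. The integral in \eqref{eq:res} is $g(0)$, so it
remains to show that $g(0)$ is the sum of the residues of $\hat g$ at the points
$X_{ij}$ with $i,j\le t$.

If $t<e$, then $g$ is continuous and $\hat g(z)=O(|z|^{-2})$. Fourier inversion gives
\[
g(0)=\frac 1{2\pi\sqrt{-1}}\int_{\operatorname{Re}z=z_0}\hat g(z)\,dz\quad,
\]
and closing the contour to the left gives the required sum. If $t=e$, the region of
integration is $p_1\ge\cdots\ge p_t\ge0$, and Andr\'eief's identity gives
$g(0)=\det(1/X_{ij})_{i,j\le t}$. This is $\lim_{z\to\infty}z\hat g(z)$, which is again
the sum of the residues. This proves \eqref{eq:parfrac}.
\end{proof}

By Theorem~\ref{refined}, the series in Theorem~\ref{degloci} determines $s(S,V)$ in
$A_*S$, with integer coefficients.

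\subsection{Submaximal minors}\label{submax}
The partial derivatives of $x_1\cdots x_n$ provide the main family of examples in
\cite[\S3]{Alu13}. Their counterpart here is the ideal of partial derivatives of the
determinant, which is the case $e=f$, $t=e-1$. We derive the formula
\eqref{eq:submax} stated for it in the introduction.

Let $J$ and $K$ be the complements of $\{k\}$ and $\{l\}$. The function whose residues
define $R_{JK}$ is $O(|z|^{-2})$, and its only other pole is $z=X_{kl}$. So
\[
R_{JK}=\frac{\prod_{i,j}X_{ij}}{D_J(\alpha)D_K(\beta)}\,X_{kl}^{e-2}
\det\Big(\frac 1{X_{ij}(X_{kl}-X_{ij})}\Big)_{i\ne k,\,j\ne l}\quad.
\]
By Cauchy's determinant formula, the first factor equals $(-1)^{k+l}/\det(1/X_{ij})$.
Therefore $R_{JK}$ is the residue at $z=X_{kl}$ of
\[
z^{e-1}\,\frac{\det\big(\frac 1{X_{ij}(z-X_{ij})}\big)}{\det\big(\frac 1{X_{ij}}\big)}
=\frac 1z\,\frac{\det\big(\frac 1{X_{ij}}+\frac 1{z-X_{ij}}\big)}{\det\big(\frac 1{X_{ij}}\big)}\quad,
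\]
where the determinants have size $e$. This function vanishes at infinity and has only
simple poles, at the points $X_{kl}$. Hence it equals $\sum_{k,l}R_{JK}/(z-X_{kl})$. For
$z=1+\sum_i\alpha_i+\sum_j\beta_j$ we have $z-X_{kl}=1+\alpha_J+\beta_K$, and
\eqref{eq:submax} follows from \eqref{eq:parfrac}.


\end{document}
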